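\documentclass{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rhp}{Riemann-Hilbert Problem}
\newenvironment{remark}{\par\medskip$\triangleleft$ {\bf Remark:}}
{$\triangleright$\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bz}{{\boldsymbol\zeta}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bx}{{\bf x}}

\begin{document}

\title{Exact Asymptotics of the Linear Programming Bound for Binary
Self-Dual Codes and an Improved Bound for Even Unimodular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic value of the linear programming bound for
the minimum distance $d$ of a binary self-dual code of length $n$. It is
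$d/n\le\delta_*+o(1)$, where $\delta_*=0.16459\ldots$ is given by a
rapidly convergent series. This lowers the constant
$(1-5^{-1/4})/2=0.16562\ldots$ of Krasikov, Litsyn and Rains, for doubly
even and singly even codes alike. The constant $\delta_*$ is optimal for
the linear program: for every smaller relative distance there are formal
weight enumerators with nonnegative integer coefficients. We also lower
Rains' asymptotic bound for the minimal norm of an even unimodular
lattice.

One step in the construction of the formal enumerators parallels a
scheme introduced by Baik, Kriecherbauer, McLaughlin
and Miller for discrete orthogonal polynomials. Poles are exchanged for
jumps on contours, and the jumps are controlled by an equilibrium
potential. The number $\delta_*$ is the endpoint of the saturated region
of the equilibrium measure.
\end{abstract}

\section{Introduction}

This paper is about the minimum distance of long self-dual codes. A
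linear subspace $C\subset{\mathbb F}_2^n$ is \emph{self-dual} if
$C=C^\perp$. Its \emph{weight enumerator} is $W(y)=\sum_jA_jy^j$, where
$A_j$ counts the words of Hamming weight $j$. Its \emph{minimum
distance} $d$ is the least $j>0$ with $A_j\ne0$. All weights are even,
and the code is called \emph{doubly even} if they are all divisible by
four. Three classical examples will fix some notation.
\begin{itemize}
\item The code $\{00,11\}$ has enumerator $1+y^2$.
\item The extended Hamming code has enumerator $f(y):=1+14y^4+y^8$.
\item The extended Golay code has enumerator $f^3-42\Delta$, where
$\Delta(y):=y^4(1-y^4)^4$.
\end{itemize}
The numbers $A_j$ obey a system of linear equations and inequalities,
recalled in \S~\ref{sec:assume}. The largest $d$ compatible with this
system is the \emph{linear programming bound}. Our aim is to find its
behavior as $n\to\infty$.

\subsection{Motivation and earlier work.}

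Mallows and Sloane \cite{MS} proved that $d\le4\lfloor n/24\rfloor+4$
for doubly even codes. Rains \cite{R98} obtained $d\le n/6+O(1)$ for all
self-dual codes, using the shadow of Conway and Sloane \cite{CS}.
Mallows, Odlyzko and Sloane \cite{MOS} showed that nonnegativity of the
$A_j$ forces $n/6-d\to\infty$ in the doubly even case. The constant
$1/6$ was first lowered by Krasikov and Litsyn \cite{KL97,KL00}, who
arrived at
\begin{equation}\label{eq:KL}
\limsup_{n\to\infty}\frac dn\le\delta_{\rm KL}:=\frac{1-5^{-1/4}}2
=0.1656298\ldots
\end{equation}
for doubly even codes. Rains \cite{R03} extended \eqref{eq:KL} to all
binary self-dual codes and proved an analogue for unimodular lattices.
To our knowledge these are the best constants so far. In the other
direction, codes are known to exist with $d/n\to0.110\ldots$ \cite{MST}.

Rains also showed that any fixed multiple of $\sqrt n$ may be subtracted
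from $\delta_{\rm KL}n$. This left two questions. Can the constant in
\eqref{eq:KL} be lowered? If so, what constant does linear programming
really give? We answer both.

The corresponding questions for unrestricted packings and codes were
settled recently, for sphere packings in \cite{OAI} and for binary and
spherical codes by Salmon \cite{Sa1,Sa2}. At rate $1/2$ the unrestricted
program gives exactly $d/n\le1/2-1/\pi+o(1)=0.1816\ldots+o(1)$
\cite{Sa1}. This is weaker than \eqref{eq:KL}, because that program does
not see weights modulo four.

\subsection{Methodology.}

Baik, Kriecherbauer, McLaughlin and Miller \cite{BKMM} analyze a
meromorphic matrix whose poles fill out a continuum. Before taking any
limit, they remove the poles exactly, at the price of jumps across
contours. Nodes in the saturated regions of an equilibrium measure are
treated differently from the other nodes, so that a $g$-function built
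from that measure controls the jumps. The interpolation step in the
proof of Theorem~\ref{thm:lower} is a scalar analogue of this
scheme. Elsewhere in our proofs, two issues have to be resolved.
\begin{itemize}
\item[(a)] The equilibrium problem is planar, carries an octahedral
symmetry, and has a free boundary. We linearize it by a Legendre
transformation, a classical device for free boundaries, and solve it by
a series.
\item[(b)] The shadow may have words of low weight, on which the
minimum distance gives no useful bound. We show that all their
contributions to one contour integral have the same sign.
\end{itemize}

Several other ideas are borrowed. Comparison with the binomial
distribution is the basis of \cite{KL97,KL00}. Saddle point analysis of
linear relations among the coefficients, with a sign condition on the
shadow terms, is the method of \cite{R03}. Harmonic majorants and an
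obstacle problem were applied to linear programming bounds in
\cite{OAI,Sa1,Sa2}. Interpolation at nodes that discretize an
equilibrium measure is standard in weighted approximation; see
\cite{ST} and especially \cite{PV}.

\subsection{Basic assumptions.}\label{sec:assume}

\subsubsection{Conditions on the enumerator.}

Put $\sigma(y):=(1-y)/(1+y)$, and let $n$ be even. A real polynomial
$W(y)=\sum_{j=0}^nA_jy^j$ is \emph{admissible} of length $n$ if it has
the following properties.
\begin{enumerate}
\item {\bf Invariance}:
\begin{equation}\label{eq:inv}
W(y)=W(-y)=2^{-n/2}(1+y)^nW(\sigma(y))\,.
\end{equation}
\item {\bf Positivity}: $A_0=1$, and $A_j\ge0$ for all $j$.
\item {\bf Positivity of the shadow}: the polynomial
\begin{equation}\label{eq:shadow}
S(y)=\sum_jS_jy^j:=2^{-n/2}(1+y)^nW(i\sigma(y))
\end{equation}
has nonnegative coefficients.
\end{enumerate}
We write $d(W)$ for the least $j>0$ with $A_j\ne0$. We call $W$
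\emph{doubly even} if also $W(iy)=W(y)$; in that case $S=W$. The
enumerator of every self-dual code is admissible, by the MacWilliams
identity and \cite{CS}. It is a standard consequence of \eqref{eq:inv}
alone that
\begin{equation}\label{eq:sym}
A_j=A_{n-j}\,,\qquad S_j=S_{n-j}\,,\qquad
S_j=0\ \mbox{ unless }\ j\equiv n/2\pmod4\,.
\end{equation}

\subsubsection{The symmetry group.}

The maps $\sigma$ and $y\mapsto iy$ generate the rotation group $\cO$
of the octahedron with vertices $0,\infty,\pm1,\pm i$ on the Riemann
sphere. The quotient map is $J:=f^3/\Delta$. The six images of the disc
$|y|<\sqrt2-1$ are disjoint, so in this disc $J$ is a univalent function
of $y^4$. The zeros of $f$ are the centers of the faces, so every orbit
meets the disc $|y|^4\le7-4\sqrt3$.

The homogeneous forms of $f$ and $\Delta$, of degrees $8$ and $24$, are
invariant under the matrices
\begin{equation}\label{eq:gen}
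\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&i\end{pmatrix}.
\end{equation}
For $8\mid n$, Gleason's theorem \cite{G} says that the polynomials in
$y^4$ that satisfy \eqref{eq:inv} form the space
\[
{\mathcal I}_n:=\{f^{n/8}L(1/J):\ L\mbox{ a polynomial},\
\deg L\le\lfloor n/24\rfloor\}\,.
\]

\subsection{The equilibrium problem.}

We measure coefficients against $\binom nj$. The corresponding external
field is
\[
Q(y):=\log(1+|y|)\,.
\]
With $h(x):=-x\log x-(1-x)\log(1-x)$ we have
$\binom nj\ge e^{nh(j/n)}/(n+1)$. For $r>0$ the concave function
$x\mapsto h(x)+x\log r$ has maximum $Q(r)$, attained at $x=r/(1+r)$.

Call a function $V$ \emph{covariant} if $V-\frac1{24}\log|\Delta|$ is
$\cO$-invariant. Equivalently,
\[
V(y)=V(iy)=V(\sigma(y))+\log(|1+y|/\sqrt2)\,.
\]
The equilibrium potential is the largest covariant subharmonic function
below $Q$. By the maximum principle it is the function $V$ of the next
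proposition, which is proved in \S~\ref{sec:construct}.

\begin{prop}[The equilibrium potential]\label{prop:V}
There is an even, real analytic, $\pi/2$-periodic function $r(\theta)$
with values in $(0.19,0.21)$ for which the following holds. Let
$D:=\{\rho e^{i\theta}:0\le\rho\le r(\theta)\}$, let
$\Gamma:=\partial D$, and let $\Omega$ be the complement of the six
images of $D$ under $\cO$. Put
\[
r_-:=r(0)\,,\qquad r_+:=\sigma(r_-)\,,\qquad
\delta_*:=\frac{r_-}{1+r_-}\,.
\]
\begin{enumerate}
\item There is an $\cO$-invariant function $\phi$, holomorphic near
$\overline\Omega$ and real on the real axis, and there is a continuous
covariant subharmonic function $V$ on $\C$, such that
\[
V=Q\ \mbox{ on }D\,,\qquad V={\rm Re}\,g\ \mbox{ on }\overline\Omega\,,
\qquad\mbox{where } g:=\tfrac1{24}\log\Delta+\phi\,.
\]
\item $V\le Q$ on $\C$, with equality for $|y|\le r_-$.
\item The function $\kappa(y):=yg'(y)$ satisfies $\kappa(r_-)=\delta_*$,
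$\kappa(r_+)=0$, and $\kappa'<0$ on $(r_-,r_+]$. Also
$V(r_+)=\frac12\log2$.
\item The set $\{|y|\le r_+\}\setminus D$ lies in $\overline\Omega$. If
$r_-<|y|\le r_+$, then $V(y)\ge V(|y|)$, with equality only when
$y^4>0$.
\end{enumerate}
\end{prop}

Both $\kappa$ and $e^{24g}$ are single-valued. Integrating the
inequality $\kappa<\delta_*$ from $r_-$ gives
\begin{equation}\label{eq:chord}
V(r)<h(\delta_*)+\delta_*\log r<Q(r)\qquad\mbox{for }r_-<r\le r_+\,.
\end{equation}

\subsubsection{The saturated region, the band and the void.}

A point $y$ corresponds to the relative weight $x=|y|/(1+|y|)$. In the
coordinates $(x,\theta)$ the Riesz measure of $V$ on $D$ is
$dx\,d\theta/2\pi$, so its projection to the $x$-axis has a density
between $0$ and $1$. In the terminology of \cite{BKMM}, the interval
$(0,\delta_*)$ is a \emph{saturated region}, where the density is $1$.
It is followed by a short \emph{band} and then by a \emph{void}.

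The mass of $D$ is $1/6$, by \eqref{eq:xi} below. Thus the
Mallows--Sloane constant is the value that $\delta_*$ would have if
there were no band.

The results are stated in \S~\ref{sec:results} and \S~\ref{sec:appl}.
The potential is constructed in \S~\ref{sec:construct}, and the
remaining proofs are in \S~\ref{sec:proofs}.

\section{Results: Asymptotics of the Linear Programming Bound}
\label{sec:results}

\subsection{Beyond the saturated region.}

\begin{theorem}[Nonexistence of enumerators]\label{thm:upper}
Let $\delta>\delta_*$. For all sufficiently large even $n$, every
admissible polynomial of length $n$ has $d(W)<\delta n$.
\end{theorem}

\subsection{In the saturated region.}

\begin{theorem}[Existence of enumerators]\label{thm:lower}
Let $0.16\le\delta<\delta_*$. For all sufficiently large $n$ divisible
by $8$ there is a doubly even admissible polynomial of length $n$ with
integer coefficients and with $d(W)\ge\delta n$. It can be chosen so
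that
\[
A_j=(1+o(1))\,2^{2-n/2}\binom nj
\]
uniformly for $4\mid j$ and $\delta n\le j\le(1-\delta)n$.
\end{theorem}

The two theorems together give the following.

\begin{corollary}[Value of the linear programming bound]
As $n\to\infty$ through multiples of $8$, the maximum of $d(W)/n$ over
admissible polynomials tends to $\delta_*$. The limit is the same if $W$
is required to be doubly even, or to have integer coefficients, or both.
\end{corollary}

\subsection{The edge of the saturated region.}

Regard $J=(1+14s+s^2)^3/(s(1-s)^4)$ as a function of $s=y^4$, and
introduce near $s=0$ the coordinate
\[
v:=s\left(\frac{5-s}{1-5s}\right)^4.
\]
Define numbers $a_l^0$ and $\beta_{kl}$ by the expansions
\begin{equation}\label{eq:faber}
\frac{2s}{3(1-s)}=\sum_{l\ge1}a_l^0v^l\,,\qquad
F_k(J)=v^{-k}+k\sum_{l\ge1}\beta_{kl}v^l\,.
\end{equation}
Here the Faber polynomial $F_k$ is the unique polynomial for which the
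second expansion has this form.

\begin{theorem}[Value of $\delta_*$]\label{thm:value}
The linear system
\begin{equation}\label{eq:system}
a_l+l\sum_{k\ge1}\beta_{kl}a_k=a_l^0\,,\qquad l\ge1\,,
\end{equation}
has a unique bounded solution, and
\[
\delta_*=\frac16-2\sum_{l\ge1}a_l\,,\qquad
0.164595<\delta_*<0.164598\,.
\]
\end{theorem}

\begin{remark}
We will see that $\delta_{\rm KL}=\frac16-\sum_la_l^0$. The numbers
$\beta_{kl}$ are small, so the gain over $1/6$ is almost exactly twice
the gain in \eqref{eq:KL}.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Self-dual codes.}

Theorems~\ref{thm:upper} and \ref{thm:value} apply to the enumerators of
actual codes.

\begin{corollary}[Minimum distance of self-dual codes]
Every sufficiently long binary self-dual code, doubly even or not, has
$d<0.1646\,n$.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:lower} produces polynomials and not codes, and the best
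relative distance of long self-dual codes remains unknown. The theorem
shows that any bound below $\delta_*$ must use more than the conditions
of \S~\ref{sec:assume} and integrality.
\end{remark}

\subsection{Even unimodular lattices.}

Let $\mu$ be the least squared length of a nonzero vector in an even
unimodular lattice of dimension $n$. The classical bound is
$\mu\le2\lfloor n/24\rfloor+2$; see \cite{MOS}. Rains \cite{R03} lowered
the asymptotic ratio from $1/12=0.083333\ldots$ to $0.083321\ldots$.

\begin{theorem}[Minimal norm of even unimodular lattices]\label{thm:lat}
For even unimodular lattices,
\[
\limsup_{n\to\infty}\frac\mu n\le\frac1{12.0035}=0.083309\ldots\,.
\]
\end{theorem}

\begin{remark}
The proof uses an explicit approximation to the equilibrium potential.
We do not claim that this constant is optimal, and we do not treat odd
lattices.
\end{remark}

\section{Construction of the Equilibrium Potential}\label{sec:construct}

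In this section we prove Proposition~\ref{prop:V} and
Theorem~\ref{thm:value}. The gradients of ${\rm Re}\,g$ and $Q$ agree
exactly where $\kappa=|y|/(1+|y|)$. At such a point $\kappa$ is real and
$y(1-\kappa)/\kappa$ has modulus one. We therefore take the last
quantity as the independent variable, which turns the free boundary into
a circle.

\subsection{A linear problem on a fixed domain.}

Let $\zeta$ be a coordinate on a second copy of the sphere. Put
$s=\zeta^4$ and
\[
K_0:=\frac{\zeta\Delta'(\zeta)}{24\Delta(\zeta)}
=\frac16-\frac{2s}{3(1-s)}\,,\qquad
w:=\zeta\,\frac{1-K_0}{K_0}=\zeta\,\frac{5-s}{1-5s}\,,
\]
so that $v=w^4$. For $|s|\le1/35$ the function
\begin{equation}\label{eq:logder}
\frac sv\frac{dv}{ds}=1+\frac{96s}{(5-s)(1-5s)}
=\frac{1+14s+s^2}{(1-s/5)(1-5s)}
\end{equation}
has positive real part, so $v$ is univalent there. On $|s|=1/35$ we have
$|v|\ge\frac{625}{35}(0.87)^4>10$. Since $1/35<(\sqrt2-1)^4$, both $s$
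and $J$ are univalent functions of $v$ for $|v|<10$. Cauchy's estimate
and the Grunsky inequalities \cite[Chapter 4]{D} now give
\[
|a_l^0|\le\frac{10^{-l}}{51}\,,\qquad
|\beta_{kl}|\le\frac{10^{-k-l}}{\sqrt{kl}}\,.
\]

Put $(Ma)_l:=l\sum_k\beta_{kl}a_k$. The operator $M$ is a contraction on
bounded sequences, and its norm with respect to
$\sup_l10^l|a_l|/\sqrt l$ is at most $1/99$. Hence \eqref{eq:system} has
a unique bounded solution. This solution is real, and since
$a_1^0=2/1875$ it satisfies
\begin{equation}\label{eq:abounds}
|a_l|\le\frac{\sqrt l\,10^{-l}}{50}\,,\qquad
|(Ma)_l|\le\frac{\sqrt l\,10^{-l}}{4950}\,,\qquad
0.001046<a_1<0.001087\,.
\end{equation}
We define
\begin{equation}\label{eq:xi}
\xi(\theta):=\frac16-2\sum_{l\ge1}a_l\cos4l\theta\,,\qquad
r(\theta):=\frac{\xi(\theta)}{1-\xi(\theta)}\,.
\end{equation}
Then $\delta_*=\xi(0)$, and \eqref{eq:abounds} gives
\begin{equation}\label{eq:xibounds}
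\sum_l|a_l|<0.00142\,,\qquad|\xi-1/6|<0.003\,,\qquad|\xi''|<0.084\,.
\end{equation}
In particular $0.19<r(\theta)<0.21$.

We next evaluate $\delta_*$. The point $\zeta=\sigma(5^{-1/4})$ has
$w=1$, and there $K_0=\zeta/(1+\zeta)=\delta_{\rm KL}$. Thus
$\sum_la_l^0=1/6-\delta_{\rm KL}$, and
\[
\delta_*=2\delta_{\rm KL}-\frac16+2\sum_l(Ma)_l\,,\qquad
2\delta_{\rm KL}-\frac16=0.1645930\ldots\,.
\]
Direct expansion gives
\begin{align*}
J&=s^{-1}+46+769s+5632s^2+\cdots\,,\\
625/v&=s^{-1}-19.2+134.4s-387.84s^2+\cdots\,,
\end{align*}
whence $\beta_{11}=634.6/625^2$ and $\beta_{12}=-6164.48/625^3$. So
$a_1(\beta_{11}+2\beta_{12})$ lies between $1.64\cdot10^{-6}$ and
$1.72\cdot10^{-6}$. In the double sum $\sum_l(Ma)_l$, the terms with
$k=1$ and $l\ge3$ contribute at most $2.2\cdot10^{-7}$ in absolute
value, and those with $k\ge2$ at most $2.4\cdot10^{-7}$. Therefore
$1.1\cdot10^{-6}<\sum_l(Ma)_l<2.2\cdot10^{-6}$. This proves the bounds
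in Theorem~\ref{thm:value}.

Let $D_0:=\{\zeta:|s|<1/35,\ |w|\le1\}$. Estimating $|v|$ on the circles
$|s|=1/650$ and $|s|=1/600$ shows that $\partial D_0$ lies between them.
The complement $\Omega_0$ of the six images of $D_0$ is $J^{-1}(\cE_0)$,
where $\cE_0$ is the interior of the Jordan curve $J(\partial D_0)$. Put
\[
\Psi:=-\sum_{k\ge1}\frac{a_k}{4k}F_k\,,\qquad
\psi(\zeta):=\Psi(J(\zeta))\,,\qquad
K:=K_0-\frac{d\psi}{d\log w}\,.
\]
We have $F_k=O(2^k)$ on the curve $|v|=1/2$ in the $J$-plane, and hence
inside it. So $\Psi$ is holomorphic near $\overline{\cE_0}$. By
\eqref{eq:faber}, near $\partial D_0$,
\begin{equation}\label{eq:e1}
K-K_0=-\sum_la_lv^{-l}+\sum_l(Ma)_lv^l\,.
\end{equation}
Together with \eqref{eq:system}, this shows that
\begin{equation}\label{eq:Kreal}
K=\xi(\theta)\quad\mbox{at the point of $\partial D_0$ where }
w=e^{i\theta}\,.
\end{equation}

We also need a rough bound away from $\partial D_0$. Differentiating $J$
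and using \eqref{eq:logder}, we find
\[
K-K_0=4\Psi'(J)\frac{N(s)}s\,,\qquad
N(s):=\frac{(1-s/5)(1-5s)(1+14s+s^2)(1-33s-33s^2+s^3)}{(1-s)^5}\,.
\]
On $\partial D_0$ we have $|N|>0.9$, and $|K-K_0|<0.0015$ by
\eqref{eq:e1}. The maximum principle gives $4|\Psi'|\le0.0015/540$ on
$\overline{\cE_0}$. For $|s|\le0.072$ we have $|N|<15$. Consequently
\begin{equation}\label{eq:rough}
|K-K_0|<0.028\,,\qquad|K_0-1/6|<0.052\qquad
\mbox{for }\zeta\in\overline{\Omega_0},\ |s|\le0.072\,.
\end{equation}
Every orbit in $\overline{\Omega_0}$ meets this set, because
$7-4\sqrt3<0.072$.

\subsection{Return to the original variable.}

We use homogeneous coordinates $\bz=(\zeta_1,\zeta_2)$, with
$\zeta=\zeta_2/\zeta_1$ and
$\hat\Delta(\bz):=\zeta_1^{24}\Delta(\zeta)$. Put
\[
\bp:=\frac{\nabla\hat\Delta}{24\hat\Delta}
=\left(\frac{1-K_0}{\zeta_1},\frac{K_0}{\zeta_2}\right),\qquad
\bx:=\left(\zeta_1\frac{1-K}{1-K_0},\ \zeta_2\frac K{K_0}\right),\qquad
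Y:=\frac{x_2}{x_1}=\frac{wK}{1-K}\,.
\]
Since $p_1/p_2=w$, we have
\begin{equation}\label{eq:legendre}
\bp\cdot\bz=\bp\cdot\bx=1\,,\qquad
(\bx-\bz)\cdot d\bp=-(K-K_0)\,d\log w=d\psi\,.
\end{equation}
The last identity determines $\bx$ wherever $d\bp$ is invertible, which
is almost everywhere. Both $\hat\Delta$ and $\psi$ are invariant under
the matrices \eqref{eq:gen}, so the meromorphic map $\bz\mapsto\bx$
commutes with these matrices.

On the set in \eqref{eq:rough}, $\bx$ is finite, $x_1\ne0$, and
\[
0<|Y|=|\zeta|\left|\frac K{K_0}\right|\left|\frac{1-K_0}{1-K}\right|
<0.52\cdot1.25\cdot1.04<1\,.
\]
By symmetry, $\bx$ is holomorphic and $\hat\Delta(\bx)\ne0$ over all of
$\overline{\Omega_0}$. Thus $J(Y)$ is a holomorphic function of
$J(\zeta)$ near $\overline{\cE_0}$.

On $\partial D_0$ we have $Y=r(\theta)e^{i\theta}$, by \eqref{eq:Kreal}.
So the map $J(\zeta)\mapsto J(Y)$ takes $\partial\cE_0$
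diffeomorphically onto the Jordan curve $J(\Gamma)$. By the argument
principle it takes $\cE_0$ conformally onto the interior $J(\Omega)$ of
that curve, and it is univalent near $\overline{\cE_0}$.

The ratio $\hat\Delta(\bz)/\hat\Delta(\bx)$ is a holomorphic function of
$J(\zeta)$ without zeros on the simply connected set $\overline{\cE_0}$.
Therefore
\[
\phi(Y):=\frac1{24}\log\frac{\hat\Delta(\bz)}{\hat\Delta(\bx)}
-\psi(\zeta)+{\rm const}
\]
defines an invariant holomorphic function $\phi$ near $\overline\Omega$.
For $g=\frac1{24}\log\Delta+\phi$ we obtain from \eqref{eq:legendre}
\[
d\log x_1+dg(Y)=\bp\cdot d\bz-d\psi=-\bx\cdot d\bp=\bp\cdot d\bx
=d\log x_1+K\,d\log Y\,,
\]
that is,
\begin{equation}\label{eq:kappaK}
\kappa(Y(\zeta))=K(\zeta)\,.
\end{equation}
In particular $\kappa=|y|/(1+|y|)$ on $\Gamma$, so the gradients of
${\rm Re}\,g$ and $Q$ agree there. We choose the constant so that $\phi$
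is real on the real axis and ${\rm Re}\,g=Q$ on $\Gamma$.

Now put $V:={\rm Re}\,g$ on $\overline\Omega$ and $V:=Q$ on $D$, and
extend $V$ covariantly. Explicitly,
\begin{equation}\label{eq:other}
V=Q\ \mbox{ on }\{y:1/y\in D\}\,,\qquad
V(y)=\log\frac{|1+y|+|1-y|}{\sqrt2}\ \mbox{ on }\sigma(D)\,.
\end{equation}
The function $V$ is $C^1$ across $\partial\Omega$ and subharmonic on
each side, so it is subharmonic. This proves part 1 of
Proposition~\ref{prop:V}.

\subsection{The variational inequalities.}

Consider the sector $0<\theta<\pi/4$. Among the images of $D$ it meets
only those around $0$, $1$ and $\infty$. On its intersection with
$\Omega$, which is connected, $\partial_\theta V=-{\rm Im}\,\kappa$ is
harmonic. This function vanishes on the two rays, by symmetry, and on
the boundary arcs around $0$ and $\infty$. It is positive on the part of
$\sigma(D)$ inside the sector, by \eqref{eq:other} and the identity
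\begin{equation}\label{eq:ellipse}
(|1+y|+|1-y|)^2=2+2|y|^2+2|1-y^2|\,.
\end{equation}
The maximum principle gives
\begin{equation}\label{eq:mono}
\partial_\theta V\ge0\ \mbox{ for }0<\theta<\pi/4\,,\quad
\mbox{with strict inequality in }\Omega\,.
\end{equation}

\emph{Part 3.} Hopf's lemma gives
$-y\kappa'(y)=\partial_\theta^2V>0$ on $(r_-,r_+)$. At $r_+$ the curve
$\sigma(\Gamma)$ is tangent to the circle $|y|=r_+$. Hence
$\partial_\theta^2{\rm Re}\,g$ at this point may be computed from
\eqref{eq:other}, and it is positive by \eqref{eq:ellipse}. On $[r_+,1]$
formula \eqref{eq:other} reads $V=\frac12\log2$, which gives the values
of $V$ and $\kappa$ at $r_+$.

\emph{Part 4.} Let $y=\rho e^{i\theta}\in D$ with $|\theta|\le\pi/2$. By
\eqref{eq:xibounds}, $\xi(\theta)\le\delta_*+0.042\,\theta^2$. The
function $1/(\xi(1-\xi))$ is convex, and its slope at $\delta_*$ lies
between $-36$ and $0$. Since $r_-+1/r_->5$ and
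$1-\cos\theta\ge0.4\,\theta^2$, we get
\[
\rho+\frac1\rho\ge\frac1{\xi(1-\xi)}-2
\ge r_-+\frac1{r_-}-1.6\,\theta^2
\ge\Big(r_-+\frac1{r_-}\Big)\cos\theta\,.
\]
The inequality between the outer terms is trivial when
$\cos\theta\le0$, and it is equivalent to $|\sigma(y)|\ge r_+$. So the
five other images of $D$ avoid the disc $|y|<r_+$. The rest of part 4
follows from \eqref{eq:mono} and from $\partial_\theta^2V>0$ on
$(r_-,r_+]$.

\emph{Part 2.} Let $\zeta=\rho e^{i\pi/4}$ move from $\partial D_0$ to
the unit circle. Then $w=|w|e^{i\pi/4}$, and
\[
|w|-1=\frac{(1-\rho)(4\rho+4\rho^2+4\rho^3-\rho^4-1)}{1+5\rho^4}\ge0\,,
\]
because the second factor increases and vanishes at the starting point.
Along this segment $K$ is real and $Y\ne0,\infty$. Thus $Y$ stays on the
ray $\theta=\pi/4$ and $0<K/(1-K)\le|Y|$, which means that
$K\le|Y|/(1+|Y|)$.

The point $Y$ starts on $\Gamma$. It ends at $e^{i\pi/4}$, the only
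fixed point on the ray of the element $y\mapsto i/y$ of $\cO$. By
\eqref{eq:kappaK}, $V-Q$ is nonincreasing on the ray between these two
points, so $V\le Q$ there. By \eqref{eq:mono} and symmetry, $V\le Q$ in
the unit disc. The same holds everywhere, since $V-Q$ is invariant under
$y\mapsto1/y$. Finally, for $|y|\le r_-$ inequality \eqref{eq:mono}
gives $V(y)\ge V(|y|)=Q(y)$. This completes the proofs of
Proposition~\ref{prop:V} and Theorem~\ref{thm:value}.\qed

\section{Poles and Contours for Weight Enumerators}\label{sec:proofs}

In this section $C$ and $c$ denote positive constants independent of
$n$.

\subsection{The interpolation problem and the removal of its poles.}

Let $8\mid n$, $m:=\lfloor n/24\rfloor$ and $u:=1/J$. Fix
$0<\rho_1<\rho_2\le1/4$, and put
${\mathcal A}:=\{\rho_1\le|y|\le\rho_2\}$ and
$U_l:=u(\{|y|<\rho_l\})$ for $l=1,2$. Let $\varpi$ be a nonzero
polynomial of degree at most $m+1$ with no zeros in $u({\mathcal A})$.
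We call its zeros the \emph{nodes}, and put $\Pi:=f^{n/8}\varpi(u)$. If
$T$ is a polynomial in $y^4$ of degree at most $n$, then the restriction
of $T/\Pi$ to $|y|\le\rho_2$ is a meromorphic function $H$ of $u$.

\begin{rhp}
Find a scalar function $P(u)$ subject to three conditions.
\begin{enumerate}
\item {\bf Analyticity}: $P$ is analytic except at the nodes that lie in
$U_1$.
\item {\bf Normalization}: $P(u)=O(1/u)$ as $u\to\infty$.
\item {\bf Singularities}: $P-H$ is analytic in $U_1$.
\end{enumerate}
\end{rhp}

The solution is the sum of the principal parts of $H$ in $U_1$. The
product $\varpi P$ is a polynomial of degree at most $m$, so
\[
\cL T:=\Pi\cdot P(u)\in{\mathcal I}_n\,.
\]
Thus $\cL T$ interpolates $T$ at the nodes in $U_1$ and interpolates
zero at the other nodes.

Let $\chi:=\Pi\cdot H(u)$ where $u\in U_1$, and $\chi:=0$ elsewhere. So
$\chi=T$ for $|y|<\rho_1$, and $\chi=T^*:=y^nT(1/y)$ for $|y|>1/\rho_1$.
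For $|\sigma(y)|<\rho_1$ we have
$\chi(y)=2^{-n/2}(1+y)^nT(\sigma(y))$, and the remaining three discs are
rotations of this one. Define
\[
\|T\|:=\sup_{y\in\C}\frac{|T(y)|}{(1+|y|)^n}\,.
\]
For $y=\sigma(z)$ with $|z|\le1/4$ we have
\[
\frac{|1+y|(1+|z|)}{\sqrt2(1+|y|)}
=\frac{\sqrt2(1+|z|)}{|1+z|+|1-z|}<0.9\,.
\]
Hence
\begin{equation}\label{eq:four}
|\chi(y)|\le0.9^n\|T\|(1+|y|)^n\quad
\mbox{on the discs around }\pm1,\pm i\,.
\end{equation}
Cauchy's estimate on the circle of radius $j/(n-j)$ shows that
\begin{equation}\label{eq:norms}
\|T\|\le\max_j|t_j|\le(n+1)\|T\|\qquad\mbox{for }
T=\sum_jt_j\binom njy^j\,.
\end{equation}

\begin{lemma}[Removal of poles]\label{lem:poles}
With a constant that depends only on $\rho_1$ and $\rho_2$,
\[
|\cL T(y)-\chi(y)|\le\frac{C|\Pi(y)|}{1+|u(y)|}\,
\max_{\mathcal A}\left|\frac T\Pi\right|\,.
\]
\end{lemma}

\begin{proof}
For $l=1,2$ put $R_l:=P-H$ in $U_l$ and $R_l:=P$ outside. Then $R_l$ has
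no poles, vanishes at infinity, and has the jump $-H$ across
$\partial U_l$. It is therefore the Cauchy integral of this jump. Every
$u$ is at distance at least $c(1+|u|)$ from one of the two contours, and
we estimate the Cauchy integral over that one. Finally,
$\cL T-\chi=\Pi R_1$, and $R_1-R_2$ equals $H$ between the contours and
zero elsewhere.
\end{proof}

\subsection{Nodes from the equilibrium measure; proof of
Theorem~\ref{thm:lower}.}

Fix $\rho_1$ with $\delta/(1-\delta)<\rho_1<r_-$, so that the contours
lie in the saturated region. Consider polynomials
$T=\sum t_j\binom njy^j$, the sum being over $j<\delta n$ with
$4\mid j$, and put $|t|:=\max|t_j|$. By the Chernoff bound there is
$c_1>0$ such that
\begin{equation}\label{eq:tail}
|T(y)|\le e^{-c_1n}|t|(1+|y|)^n\qquad\mbox{for }|y|\ge\rho_1\,.
\end{equation}

\subsubsection{Choice of the nodes.}

Take $\rho_2$ slightly larger than $\rho_1$. On a thin open annulus that
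contains ${\mathcal A}$ and lies in $|y|<r_-$, replace $V=Q$ by the
linear function of $\log|y|$ with the same boundary values. Make the
covariant change on the images of this annulus. The resulting function
$V^\sharp$ is continuous, covariant and subharmonic. If the annulus is
thin enough, then $V\le V^\sharp\le V+c_1/4$.

The function $24V^\sharp-3\log|f|$ is invariant. As a function of $u$ it
is continuous and subharmonic, and near infinity it is harmonic and
equal to $\log|u|+O(1)$. So it has the form
$c_0+\int\log|u-a|\,d\nu(a)$, where $\nu$ is a probability measure with
compact support disjoint from $u({\mathcal A})$.

Choose $m$ nodes $u_1,\dots,u_m$ in the support of $\nu$ whose
normalized counting measures converge weakly to $\nu$ as $m\to\infty$,
and put $\varpi(u):=e^{mc_0}\prod_l(u-u_l)$. The discrete potentials
converge uniformly on $u({\mathcal A})$. By the principle of descent
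\cite{ST} and the continuity of the limit, they exceed the limit by at
most $o(1)$, uniformly on $\C$. By part 2 of Proposition~\ref{prop:V},
\[
|\Pi(y)|\le e^{c_1n/4+o(n)}(1+|y|)^n\ \mbox{ on }\C\,,\qquad
|\Pi(y)|\ge e^{-o(n)}(1+|y|)^n\ \mbox{ on }{\mathcal A}\,.
\]
Lemma~\ref{lem:poles}, \eqref{eq:four} and \eqref{eq:tail} now give
\begin{equation}\label{eq:near}
\|\cL T-T-T^*\|\le Ce^{-cn}|t|\,.
\end{equation}

\subsubsection{Cancelling the low weights.}

Divide the coefficient of $y^j$ in $\cL T$ by $\binom nj$. By
\eqref{eq:norms} and \eqref{eq:near}, the linear map from $t$ to the
vector of these quotients with $j<\delta n$ is exponentially close to
the identity. So we can choose $t$, with $|t|\le2$, to make all of them
equal to $1$. The quotients with $\delta n\le j\le(1-\delta)n$ are then
exponentially small. Let $Z\in{\mathcal I}_n$ be obtained from $\cL T$
by taking real parts of the coefficients.

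The polynomial
\[
1+y^n+2^{-n/2}\sum_{l=0}^3(1+i^ly)^n
=1+y^n+2^{2-n/2}\sum_{4\mid j}\binom njy^j
\]
belongs to ${\mathcal I}_n$, because the matrices \eqref{eq:gen} permute
its six terms. Subtract $2^{2-n/2}Z$ from it. In view of \eqref{eq:sym},
the result $W$ has every property claimed in Theorem~\ref{thm:lower}
except integrality.

\subsubsection{Integrality.}

Let $4\mid j$ and $0.16n\le j\le4m$. We apply Lemma~\ref{lem:poles}
again, now with $T=y^j$, $\varpi=u^{m+1}$, $\rho_1=1/5$ and
$\rho_2=1/4$. This gives $M_j\in{\mathcal I}_n$ with
$M_j=y^j+O(y^{4m+4})$.

On ${\mathcal A}$ we have
$|T/\Pi|\le C\big(5^{1/150}(1-4^{-4})^{-1/6}\big)^n\le C\,1.02^n$. Next,
\[
\frac{(\rho(1+\rho^4))^{1/6}}{1+\rho}<0.67\qquad
\mbox{for }0\le\rho\le1\,.
\]
Indeed, $\rho^{1/6}/(1+\rho)$ is below $0.64$ on $[0,1/2]$ and below
$0.595$ on $[1/2,1]$, while $(1+\rho^4)^{1/6}$ is below $1.02$ and
$1.123$ respectively. Using the symmetry $y\mapsto1/y$, we obtain
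\[
\frac{|\Pi|}{1+|u|}\le|f|^{n/8-3m}|\Delta|^m
\le C\,0.67^n(1+|y|)^n\quad\mbox{on }\C\,.
\]
Finally $\|\chi\|\le\|y^j\|\le e^{-nh(0.16)}<0.65^n$. Hence
$\|M_j\|=O(0.69^n)$, which is exponentially smaller than $2^{-n/2}$.

Add to $W$ multiples of the $M_j$ with $\delta n\le j\le4m$, with
factors in $[0,1)$, so as to make these $A_j$ integers. The coefficients
with $j<\delta n$ are unchanged. By \eqref{eq:norms}, those with
$\delta n\le j\le(1-\delta)n$ change by a factor $1+o(1)$. The basis
$f^{n/8-3l}\Delta^l=y^{4l}+\cdots$, $0\le l\le m$, of ${\mathcal I}_n$
is unitriangular and has integer coefficients. So all the coefficients
of $W$ are now integers.\qed

\subsection{Contours on the free boundary; proof of
Theorem~\ref{thm:upper}.}

We may assume $\delta<1/4$. Suppose that for infinitely many $n$ there
is an admissible $W$ with $d(W)\ge\delta n$. Fix $r_1>r_-$ with
$r_1/(1+r_1)<\delta$, and let $\epsilon>0$. By \eqref{eq:chord} we can
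choose $r_0\in(r_-,r_1)$ close to $r_-$, and then $x_0<\delta_*$ close
to $\delta_*$, so that
\begin{equation}\label{eq:choice}
h(x_0)+x_0\log r_0>\max\{V(r_0),\,Q(r_0)-\epsilon\}\,.
\end{equation}
Call an index $j$ \emph{low} if $j<x_0n$, \emph{high} if $n-j$ is low,
and \emph{middle} otherwise. Constants may depend on these choices.

\subsubsection{Subtracting the binomial distribution.}

The polynomial $E:=1+y^n+2^{-n/2}\big((1+y)^n+(1-y)^n\big)$ satisfies
\eqref{eq:inv}. Its transform \eqref{eq:shadow} has coefficient
$2^{2-n/2}\binom nj$ for $j\equiv n/2\pmod4$. Put
\[
\tilde W:=2^{n/2}(W-E)=\sum_jb_j\binom njy^j\,,
\]
and let $\tilde S=\sum_jb_j'\binom njy^j$ be the transform
\eqref{eq:shadow} of $\tilde W$. These coefficients obey \eqref{eq:sym},
and $b_j=0$ for odd $j$. Moreover,
\begin{equation}\label{eq:b}
b_j\ge-2\,,\qquad b_j'\ge-4\,,\qquad
b_j=-2\ \mbox{ for even }j<\delta n\,.
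\end{equation}

For low $j$ define $\rho_j\in(r_-,r_+]$ by $\kappa(\rho_j)=j/n$, and put
\[
\mu_j:=\binom nj\rho_j^je^{-nV(\rho_j)}\,.
\]
The radius $\rho_j$ minimizes $\rho^je^{-nV(\rho)}$ on $[r_-,r_+]$.
Comparison with $\rho=r_-$ shows that $\mu_j\le1$. Let
\[
B:=\max\Big\{\max_j|b_j|,\ \max_{j\ \rm middle}|b_j'|\Big\}\ge2\,,
\qquad\Lambda:=\sum_{j\ \rm low}|b_j'|\mu_j\,.
\]

\subsubsection{The contour identity.}

Write $n+2a=24m$ with $0\le a\le11$. The rational function
$(1+y^2)^a\tilde W/\Delta^m$ has poles only at the six vertices, and it
is invariant under $\sigma$ and $y\mapsto-y$. Therefore
\[
{\mathcal F}:=(1+y^2)^a\tilde We^{-24mg}
\]
is holomorphic near $\overline\Omega$ and has the same invariance. Since
$V=Q$ on $\Gamma$, we have $|{\mathcal F}|\le CB$ on $\Gamma$, and hence
on the four boundary curves around $0,\infty,\pm1$. Put
\[
\cG(y):={\mathcal F}(i\sigma(y))=\sum_jb_j'\cG_j(y)\,,\qquad
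\cG_j(y):=(2y)^a\binom njy^je^{-24mg(y)}\,.
\]
Then $\cG(1/y)=\cG(y)$, and $|\cG|\le CB$ on the boundary curves around
$\pm1,\pm i$.

Let $p$ be a rational function with $|p|\le C$ on $\partial\Omega$. We
apply the residue theorem on $\Omega$ and pull back the curve around
$\infty$ by $y\mapsto1/y$. With $\Gamma$ oriented counterclockwise, this
gives
\begin{equation}\label{eq:contour}
\sum_\Omega{\rm Res}\,\frac{\cG(y)p(y)}y
+\frac1{2\pi i}\oint_\Gamma\cG(y)\big(p(y)-p(1/y)\big)\frac{dy}y
=O(B)\,.
\end{equation}

We estimate the integral term by term. On $\Gamma$ we have
$|\cG_j|\le C$, so the middle indices contribute $O(nB)$. If $j$ is
high, then $j>5n/6$ and $\mu_{n-j}\ge\binom nj0.19^{n-j}2^{-n/2}$, so on
$\Gamma$
\[
|\cG_j|\le C\binom nj0.21^j
\le C\big(0.21^{5/6}\,0.19^{-1/6}\sqrt2\big)^n\mu_{n-j}
\le C\,0.6^n\mu_{n-j}\,.
\]
The high indices therefore contribute $O(0.6^n\Lambda)$.

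For low $j$ we deform $\Gamma$ to the curve $\Gamma_\rho$ given by
$|y|=\max\{\rho,r(\theta)\}$, where $r_-<\rho\le r_+$. By part 4 of
Proposition~\ref{prop:V} the deformation stays in $\overline\Omega$. For
$0\le x\le\delta_*$ and $y\in\Gamma_\rho$ we claim that
\begin{equation}\label{eq:descent}
x\log|y|-V(y)\le x\log\rho-V(\rho)\,,\quad
\mbox{with equality only if }y^4=\rho^4\,.
\end{equation}
Where $|y|=\rho$, this is part 4 again. Where $|y|>\rho$, we have
$V(y)=Q(y)$. The claim then follows because $x\log r-Q(r)$ decreases for
$r\ge r_-$ and $Q(\rho)>V(\rho)$.

\subsubsection{The low weights of the shadow.}

Take $p=\frac12(1+y^4)/(1-y^4)$ in \eqref{eq:contour}. There are no
residues. The factor that multiplies $b_j'$ for low $j$ is
\[
\lambda_j:=\frac1{2\pi i}\oint_{\Gamma_{\rho_j}}\cG_j(y)\,
\frac{1+y^4}{1-y^4}\,\frac{dy}y\,.
\]
Only indices $j\equiv n/2\pmod4$ occur. For these, $4\mid j+a$, so the
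integrand is invariant under $y\mapsto iy$. By \eqref{eq:descent} the
integral is dominated by four equal contributions, from the points
$i^l\rho_j$. At $y=\rho_je^{i\theta}$ we have
\[
j\log y-ng(y)=j\log\rho_j-nV(\rho_j)
+\frac n2\rho_j\kappa'(\rho_j)\theta^2+O(n|\theta|^3)\,.
\]
The remaining factor $(2y)^ae^{-2ag}(1+y^4)/(1-y^4)$ is positive at
$\rho_j$. The radii $\rho_j$ lie in a fixed compact subset of
$(r_-,r_+]$, on which $\kappa'<0$. Laplace's method therefore applies
uniformly in $j$. The number $\lambda_j$ is real, and for large $n$
\[
c\,n^{-1/2}\mu_j\le\lambda_j\le C\,n^{-1/2}\mu_j\,.
\]

By \eqref{eq:b}, $|b_j'|\le b_j'+8$. So \eqref{eq:contour} gives
$cn^{-1/2}\Lambda\le C(nB+0.6^n\Lambda)$, and therefore
\begin{equation}\label{eq:Lambda}
\Lambda=O(n^2B)\,.
\end{equation}

\subsubsection{Binomial averages.}

Let $r_0\le r\le1/2$, and take $p=y/(y-y_0)$ in \eqref{eq:contour}. The
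residue is $\cG(y_0)$.

First choose $y_0$ with $i\sigma(y_0)=r$, so that
$\cG(y_0)={\mathcal F}(r)$. Then $|y_0|=1$, and the deformations to
$\Gamma_{\rho_j}$ cross no pole. By \eqref{eq:descent} the low indices
contribute $O(\Lambda)$.

Next choose $y_0=r$. For low $j$ use the contour $\Gamma_{\rho_j}$,
replacing $\rho_j$ by $\rho_j+2/n$ if $|\rho_j-r|<1/n$. These contours
contribute $O(n\Lambda)$. Let $L_r$ be the set of low indices for which
the deformation crosses the pole at $r$. For each of them, the residue
that is picked up cancels the term $b_j'\cG_j(r)$ of $\cG(r)$.

In view of \eqref{eq:Lambda}, the two choices give
\begin{equation}\label{eq:avg}
\Big|\sum_jb_j\binom njr^j\Big|+
\Big|\sum_{j\notin L_r}b_j'\binom njr^j\Big|
\le Cn^3B\,e^{n\tilde V(r)}\,,
\end{equation}
uniformly for $r_0\le r\le1/2$, where $\tilde V(r):=V(r)$.

For $1/2<r\le1$, formulae \eqref{eq:inv} and \eqref{eq:shadow} together
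with $(1+r)(1+\sigma(r))=2$ show that $|\tilde W(r)|$ and
$|\tilde S(r)|$ are at most $2^{n/2}B$. So \eqref{eq:avg} holds in this
range too, with $L_r:=\emptyset$ and $\tilde V(r):=\frac12\log2$. By
\eqref{eq:chord}, $\tilde V\le Q-c$ on all of $[r_0,1]$.

\subsubsection{Conclusion.}

Let $j\le n/2$ be a middle index. Put $x:=j/n$ and
$r:=\max\{r_0,x/(1-x)\}$. Then
\[
h(x)+x\log r\ge\max\{\tilde V(r)+c,\ Q(r)-\epsilon\}\,.
\]
Indeed, if $r=x/(1-x)$ the left side equals $Q(r)$. Otherwise it is at
least $h(x_0)+x_0\log r_0$, and \eqref{eq:choice} applies.

Add $4$ to each coefficient $b_k$ and $b_k'$ that occurs in
\eqref{eq:avg}. By \eqref{eq:b} all terms become nonnegative, and each
sum grows by at most $4(1+r)^n$. Keeping only the term with index $j$,
we find that both $b_j+4$ and $b_j'+4$ lie between $0$ and
\[
Cn^4e^{-cn}B+4(n+1)e^{\epsilon n}\,.
\]
The indices $j>n/2$ are covered by \eqref{eq:sym}, and $|b_j|\le2$ for
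low and high $j$. Taking the maximum over $j$ gives
$B=O(ne^{\epsilon n})$.

We now evaluate $(1+r_1)^{-n}\tilde W(r_1)$ in two ways. It is the mean
of $b_j$ under the binomial distribution with parameter
$r_1/(1+r_1)<\delta$. Even indices have probability $1/2+o(1)$, so by
\eqref{eq:b} this mean is
\[
-1+o(1)+O(Be^{-c_2n})\,,
\]
where $c_2>0$ depends only on $r_1$ and $\delta$. By \eqref{eq:avg} it
is also $O(n^3Be^{-c_3n})$, where $c_3:=Q(r_1)-V(r_1)>0$. Neither $c_2$
nor $c_3$ depends on $\epsilon$. For $\epsilon<\min\{c_2,c_3\}$ the two
evaluations contradict each other.\qed

\subsection{The modular case; proof of Theorem~\ref{thm:lat}.}

Let $q=e^{2\pi iz}$ and $t={\rm Im}\,z>0$. We use the discriminant
$\eta^{24}=q\prod_l(1-q^l)^{24}$ and the modular invariant
${\sf j}=q^{-1}+744+\sum_{l\ge1}{\sf c}_lq^l$. Its coefficients are
positive, and it decreases on $0<q\le e^{-2\pi}$ to the value $1728$. In
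particular ${\sf c}_l\le1728\cdot536^l$.

\subsubsection{An approximate equilibrium potential.}

Put $2\pi t_0:=12.0035$,
$q_0:=e^{-2\pi t_0}=6.1227\ldots\cdot10^{-6}$, $A:=23.9\,q_0^2$, and
\[
U(z):=\frac1{12}\big(\log|\eta^{24}|+A\,{\rm Re}\,{\sf j}\big)
+{\rm const}\,,
\]
with the constant chosen so that $U(it_0)=-\log t_0$. On the circle
$q=q_0e^{i\theta}$ the expansions above give
\[
12U={\rm const}-0.1\,q_0\cos\theta+\sum_{l\ge1}\gamma_l\cos l\theta\,,
\qquad\sum_ll^2|\gamma_l|<0.002\,q_0\,.
\]
Since $1-\cos l\theta\le l^2(1-\cos\theta)$, the minimum is at
$\theta=0$. Thus
\begin{equation}\label{eq:U1}
U\ge-\log t_0\quad\mbox{on the line }t=t_0\,.
\end{equation}

On the imaginary axis, $12\,q\,dU/dq\le1-24q+Aq\,d{\sf j}/dq$. For
$q_0\le q\le2q_0$ we have $q\,d{\sf j}/dq<12-1/q$ and
$24q+A/q\ge47.9\,q_0$. For $2q_0\le q\le e^{-2\pi}$ we have
$d{\sf j}/dq\le0$. In both ranges,
\[
q\frac{dU}{dq}\le\frac{1-47.8\,q_0}{12}<\frac1{12.0035}
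\le\frac1{2\pi t}=q\frac d{dq}(-\log t)\,.
\]
It follows that
\begin{equation}\label{eq:U2}
U(it)<-\log t\quad\mbox{for }1\le t<t_0\,.
\end{equation}

\subsubsection{Averages of the theta series.}

Suppose that $\mu\ge\delta n$ in infinitely many dimensions, for some
$\delta>1/(2\pi t_0)$. Choose $t_1\in(3/2,t_0)$ with
$\delta>1/(2\pi t_1)$. The theta series of the lattice is a modular form
of level one and weight $\ell:=n/2$, where $4\mid\ell$. The Eisenstein
series $1+\sum_{k\ge1}e_kq^k$ of this weight has
\[
e_k=(1+o(1))\frac{(2\pi)^\ell k^{\ell-1}}{(\ell-1)!}\,,
\]
uniformly in $k$. The theta series minus the Eisenstein series is a cusp
form $\Theta=\sum_{k\ge1}b_ke_kq^k$. Here $b_k\ge-1$ for all $k$, and
$b_k=-1$ for $k<\delta\ell$. By Hecke's bound $b_k\to0$ as $k\to\infty$,
so $B:=\max_k|b_k|$ is finite.

Put $p_k(t):=t^\ell e_ke^{-2\pi kt}$. Up to a factor $1+o(1)$, this is
the value at $k$ of the gamma density with shape $\ell$ and mean
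$\ell/(2\pi t)$. Unimodality and Stirling's formula give
\[
\sum_kp_k(t)\le C(1+t)\,,\qquad\sum_kp_k(t_1)\to1\,,\qquad
\sum_{k\ge\delta\ell}p_k(t_1)=O(e^{-c\ell})\,,
\]
and also $p_k(t)\ge ct/\sqrt\ell$ when $t=\ell/(2\pi k)$. In particular
$|\Theta(z)|\le C(1+t)Bt^{-\ell}$.

The function $\log|\Theta|-\ell U$ is subharmonic and invariant under
the modular group. By \eqref{eq:U1} it is at most $\log(CB)$ on the line
$t=t_0$. By the maximum principle the same bound holds on the compact
part $t\le t_0$ of the modular curve. Put
\[
{\mathcal M}(t):=t^\ell\Theta(it)=\sum_kb_kp_k(t)\,.
\]
From \eqref{eq:U2} and the relation
${\mathcal M}(t)=t^\ell{\mathcal M}(1/t)$ we obtain
\begin{equation}\label{eq:M}
|{\mathcal M}(t)|\le CBe^{-c\ell}\qquad\mbox{for }2/3\le t\le t_1\,.
\end{equation}

Now let $k\ge\delta\ell$, and put $t:=\ell/(2\pi k)<t_1$. If $t\ge2/3$,
then
\[
0\le(b_k+1)p_k(t)\le{\mathcal M}(t)+C\,,
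\]
so $|b_k|\le C\sqrt\ell\,(1+Be^{-c\ell})$. If $t<2/3$, we use the
invariant function $({\rm Im}\,z)^{\ell/2}|\Theta(z)|$. It is at most
$CB(2/\sqrt3)^{\ell/2}$ on the standard fundamental domain, and hence
everywhere. Cauchy's estimate gives
$|b_k|p_k(t)\le CB(2t/\sqrt3)^{\ell/2}$, so $|b_k|\le B/2$ for large
$\ell$.

These bounds show that $B=O(\sqrt\ell)$. Then
${\mathcal M}(t_1)=-1+o(1)$, because $b_k=-1$ for $k<\delta\ell$. This
contradicts \eqref{eq:M}.\qed

\end{document}
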